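# Partial control of hyperchaos: when a control smaller than the noise can avoid the escape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trajectory near a chaotic saddle wanders for some time and then leaves. The partial control method retains it by means of a safe set, often with a control bound $u_0$ below the disturbance bound $\xi_0$. So far this has been proved for additive control of interval maps and planar horseshoes, and observed numerically elsewhere. We prove a criterion valid in every dimension and for any number of unstable directions. If the escape rate is lower than the smallest positive Lyapunov exponent and the linearized system is controllable, then a safe set with $u_0<\xi_0$ exists at every noise level. The criterion covers control on variables, on parameters and on time-delay coordinates. For weak noise the largest margin $\xi_0-u_0$ is $\xi_0^{1+o(1)}$, and it is proportional to $\xi_0$ when there is one unstable direction. The threshold on the escape rate is sharp. Beyond it, we find an open set of hyperchaotic horseshoes for which partial control fails under weak noise, and horseshoes whose margin follows any prescribed power law with exponent greater than one.

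## I. Introduction

Many nonlinear systems behave chaotically for a finite time and then fall into an unwanted state. The set responsible for this behavior is a chaotic saddle. Classical feedback schemes, such as the OGY method [1], remove the chaos by stabilizing one periodic orbit. Partial control asks only that the trajectory stay in a region $Q$ around the saddle. In exchange, it can succeed with a control weaker than the disturbance.

The idea appeared for the tent map in the work of Aguirre, d'Ovidio and Sanjuán [2], and was carried to horseshoes by Zambrano, Sanjuán and Yorke [3]. The closest precedent of our result is due to Zambrano and Sanjuán [4]. They proved that the method works for planar maps satisfying the Conley–Moser conditions, with control on the variables, and they bounded the ratio $u_0/\xi_0$. Das and Yorke [5] analyzed the bifurcations of safe sets of expanding interval maps.

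For other systems the evidence is numerical. Safe sets are computed with the Sculpting Algorithm [6], with the safety function [7,8] or, more recently, by machine learning [9]. Capeáns, Sabuco and Sanjuán [10] survey three versions of the method, in which the control acts on the variables, on a parameter, or on the present value of a time-delay map. They find $u_0<\xi_0$ in all their examples, one of which is hyperchaotic [11], and they attribute this to the fractal structure of the saddle. As far as we know, there is no existence theorem for the last two versions, nor for saddles with several unstable directions.

Here we prove one theorem that covers all these situations. We also show that a fractal saddle is not enough by itself: the saddle must be sufficiently large, in a sense measured by its escape rate.

The next section states the results, and Sec. III proves the existence of safe sets. We then apply the criterion to the Hénon map of Ref. [10] and to hyperchaotic time-delay maps. Finally, we show where the method breaks down.

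## II. A general criterion for the existence of safe sets

The three versions of the method can be written as
$$q_{n+1}=F(q_n,\xi_n+u_n),\qquad |\xi_n|\le\xi_0,\quad |u_n|\le u_0, \tag{1}$$
with $q_n\in\mathbb R^d$, $\xi_n,u_n\in\mathbb R^m$ and Euclidean norms. The control $u_n$ is chosen after $\xi_n$ is known. Control on the variables is the case $F(q,w)=f(q)+w$, and control on parameters is the case $F(q,w)=f(q,p+w)$. We assume that $F$ is $C^2$, that $f=F(\cdot,0)$ is a diffeomorphism of $\mathbb R^d$ onto its image, and that $Q$ is compact.

A nonempty set $S\subset Q$ is a **safe set** if for every $q\in S$ and every $|\xi|\le\xi_0$ there is $|u|\le u_0$ with $F(q,\xi+u)\in S$. Let $u_{\min}(\xi_0)$ be the infimum of the bounds $u_0$ that admit a safe set. We call
$$\Delta(\xi_0)=\xi_0-u_{\min}(\xi_0)$$
the **margin**. A control smaller than the disturbance suffices exactly when $\Delta>0$. The margin is nondecreasing, because an increase of $\xi_0$ can be cancelled by an equal increase of $u_0$ [5].

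We call (1) **controllable** on a compact invariant set if there is $T$ such that, for each $q_0$ in the set, the derivative of $q_T$ with respect to the inputs $w_0,\dots,w_{T-1}$ has rank $d$ at zero input. This is the usual rank condition of chaos control [12]. It persists for larger $T$ and on nearby invariant sets. It always holds for control on the variables and, as we will see, for time-delay maps.

Let $\mu$ be an ergodic invariant probability measure with entropy $h(\mu)$. Let $\chi_1\ge\dots\ge\chi_k>0$ be its positive Lyapunov exponents, with $k\ge1$, and put
$$\kappa=\chi_1+\dots+\chi_k-h(\mu).$$
For the natural measure of a hyperbolic saddle, $\kappa$ is the escape rate [13].

**Theorem 1.** *Suppose that $\mu$ has no zero Lyapunov exponent, that its support lies in the interior of $Q$, that (1) is controllable on this support, and that*
$$\kappa<\chi_k. \tag{2}$$

*(a) For every $\xi_0>0$ there is a safe set with $u_0<\xi_0$. Moreover,*
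$$\lim_{\xi_0\to0}\frac{\log\Delta(\xi_0)}{\log\xi_0}=1.$$

*(b) Suppose also that $k=1$, or that the support of $\mu$ lies in a locally maximal hyperbolic set on which $Df$ is conformal along the unstable bundle. Then there is $c>0$ such that $u_{\min}(\xi_0)\le(1-c)\xi_0$ for all $0<\xi_0\le1$.*

Part (a) does not assume uniform hyperbolicity. For $k=1$, condition (2) just says that the entropy is positive. The second theorem shows that (2) cannot be relaxed.

**Theorem 2.** *Consider control on the variables.*

*(a) For every $k\ge1$ there is a system that satisfies the hypotheses of Theorem 1, except that $\kappa=\chi_k$, and has $\Delta(\xi_0)=0$ for every $\xi_0$.*

*(b) There is a nonempty $C^2$-open set of diffeomorphisms of $\mathbb R^3$, each having a horseshoe with two unstable directions in the interior of $Q$, for which $\Delta(\xi_0)=0$ whenever $\xi_0\le1$.*

*(c) For every $\gamma>1$ there is a piecewise affine horseshoe in $\mathbb R^3$ for which $\Delta(\xi_0)/\xi_0^\gamma$ stays between two positive constants as $\xi_0\to0$.*

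By a horseshoe we mean an infinite, locally maximal hyperbolic set on which $f$ is conjugate to an irreducible subshift of finite type. Besides the basic theory of hyperbolic sets [14], we use three published results. They hold for $C^2$ diffeomorphisms of compact manifolds, and they apply here because the restriction of $f$ to a large ball extends to a diffeomorphism of the sphere.

**(K)** Let $\mu$ be ergodic, with positive entropy and no zero exponent, and let $\varepsilon>0$. The $\varepsilon$-neighborhood of the support of $\mu$ contains a horseshoe of topological entropy greater than $h(\mu)-\varepsilon$, all of whose ergodic measures have exponents within $\varepsilon$ of those of $\mu$. This is Katok's theorem [15], in the form of Ref. [16, Theorem 3.3].

**(LY)** The conditional measures of an ergodic measure $\nu$ on unstable manifolds have, almost everywhere, a constant local dimension $\delta$. If the distinct positive exponents $\lambda_i$ have multiplicities $n_i$, there are $\gamma_i\in[0,n_i]$ with $\delta=\sum\gamma_i$ and $h(\nu)=\sum\gamma_i\lambda_i$ [17].

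**(B)** Suppose that $Df$ is conformal along the unstable bundle $E^u$ of a horseshoe, and let $\delta$ be the number for which $-\delta\log\|Df|_{E^u}\|$ has zero topological pressure. Then the $\delta$-dimensional Hausdorff measure of the part of the horseshoe in an unstable ball of small radius $r$, centered on the horseshoe, lies between $r^\delta/C_0$ and $C_0r^\delta$. This is Bowen's formula together with the Gibbs property and bounded distortion [18, Sec. 22].

## III. The construction of the safe set

The controller cannot cancel the disturbance, but it can give way to it. Letting the trajectory slide a distance $t$ in the direction of the disturbance saves an amount of control proportional to $t$. This is harmless if the trajectory lands near another point of the saddle, and the control saved can be spent on correcting the landing error. The difficulty is to find a set of landing points from which this can be repeated forever.

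### A. Sculpting the saddle

Condition (2) reads $h(\mu)>\chi_1+\dots+\chi_{k-1}$. By (K), there is a horseshoe $\Lambda$ in the interior of $Q$, on which (1) is controllable, whose measure of maximal entropy $\nu$ has $k$ positive exponents and satisfies the same inequality. If the dimension in (LY) were at most $k-1$, the entropy of $\nu$ could not exceed the sum of its $k-1$ largest exponents. Therefore
$$\delta>k-1. \tag{3}$$

We identify $\Lambda$ with a subshift. Let $W(x)$ be the set of points of $\Lambda$ that have the same symbols as $x$ at all times $j\le0$. After recoding by long words, $W(x)$ is a neighborhood of $x$ in the intersection of $\Lambda$ with the local unstable manifold of $x$. We write
$$B^u(x,r)=\{y\in W(x):|y-x|\le r\}.$$
The local unstable manifolds are uniformly $C^2$. The projections $P^u,P^s$ of the splitting $E^u\oplus E^s$ are Hölder continuous on $\Lambda$, with some exponent $\beta\in(0,1]$.

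Put $J(x)=D_wF(x,0)$ and
$$b_i(z)=P^u(z)J(f^{-1}z)e_i,\qquad i=1,\dots,m,$$
where $e_i$ is the $i$th coordinate vector. This is the unstable displacement produced by the $i$th input.

We use a constant $H\ge1$, fixed in Lemma 1, and two small lengths: a jump length $\ell$ and a tolerance $\rho$. They always satisfy
$$\ell^{1+\beta/2}\le\rho\le\ell/H. \tag{4}$$
In particular, $\ell^{1+\beta}=o(\rho)$ as $\ell\to0$.

A point $z\in\Lambda$ is **flanked** by a set $A\subset\Lambda$ if, for each $i$ and each sign $\sigma=\pm1$, there are $y\in A$ and $t\in[H\rho,\ell]$ with
$$|y-z-\sigma t\,b_i(z)|\le\rho. \tag{5}$$
We then proceed in the spirit of the Sculpting Algorithm [6], but inside $\Lambda$:

1. Start with $A_0=\Lambda$.
2. Given $A_n$, mark the points of $\Lambda$ whose image under $f$ is flanked by $A_n$.
3. Let $A_{n+1}$ consist of the points of $\Lambda$ at distance at most $\rho$ from a marked point, and return to step 2.

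The sets $A_n$ are compact and decreasing.

### B. The control strategy

**Lemma 1.** *There is $H$, depending only on $F$ and $\Lambda$, with the following property. If $\ell$ is small, (4) holds and every $A_n$ is nonempty, then $\Delta(2\sqrt m\,\ell)\ge\rho$.*

*Proof.* The set $A=\bigcap A_n$ is nonempty. By compactness, every $x\in A$ lies within $\rho$ of a point whose image is flanked by $A$. Moving from that point to $x$ changes the image by $O(\rho)$, and changes $t\,b_i$ by $O(\ell\rho^\beta)=o(\rho)$. Hence, for every $x\in A$, $i$ and $\sigma$, there are $y\in A$ and $t\in[H\rho,\ell]$ such that
$$y=f(x)+P^u(fx)J(x)p+r,\qquad p=\sigma te_i,\quad |r|\le C_1\rho, \tag{6}$$
where $C_1$ does not depend on $H$.

Set $\xi_0=2\sqrt m\,\ell$. The controller keeps a reference point $x\in A$. When a disturbance $\xi$ arrives, it chooses $i$ and $\sigma$ with $\sigma\langle\xi,e_i\rangle\ge|\xi|/\sqrt m$, and replaces $x$ by the point $y$ in (6). Then
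$$|p-\xi|^2\le|\xi|^2-2t|\xi|/\sqrt m+t^2.$$
The right side is convex in $|\xi|$. Since $t\le\xi_0/(2\sqrt m)$, it is at most $(\xi_0-t/(2\sqrt m))^2$ both at $|\xi|=0$ and at $|\xi|=\xi_0$. Thus
$$|p-\xi|\le\xi_0-\frac{H\rho}{2\sqrt m}. \tag{7}$$

We now make the true state follow the reference point. Fix $T$ so large that the rank condition holds and $\|Df^T|_{E^s}\|\le1/2$ on $\Lambda$. Divide time into blocks of length $T$, and suppose that a block starts with
$$q_0=x_0+g+e,\qquad g\in E^s(x_0),\quad |g|\le K_1\ell,\quad |e|\le K_2\rho. \tag{8}$$
The constants $K_1,K_2$ are chosen below.

Put $z_j=f^j(x_0)$ and $\Phi_j=Df^{T-1-j}(z_{j+1})$. By controllability and compactness, there are vectors $c_0,\dots,c_{T-1}$ with
$$Df^T(x_0)e+\sum_{j<T}\Phi_jJ(z_j)c_j=0,\qquad |c_j|\le C_2|e|. \tag{9}$$
They are known at the start of the block. At step $j$ the controller obtains $p_j,r_j,x_{j+1}$ from (6) and applies
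$$u_j=p_j+c_j-\xi_j.$$
The total input is then $p_j+c_j$.

Throughout the block, both $q_j$ and $x_j$ are within $O(\ell)$ of $z_j$. Expanding (1) and (6) about $z_j$ and subtracting, we obtain
$$q_{j+1}-x_{j+1}=Df(z_j)(q_j-x_j)+P^s(z_{j+1})J(z_j)p_j+J(z_j)c_j-r_j+O(\ell^{1+\beta}).$$
Iterating and using (9) gives
$$q_T-x_T=\tilde g-\sum_{j<T}\Phi_jr_j+O(\ell^{1+\beta}),$$
where
$$\tilde g=Df^T(x_0)g+\sum_{j<T}\Phi_jP^s(z_{j+1})J(z_j)p_j\ \in E^s(z_T).$$
We have $|\tilde g|\le(K_1/2+C_3)\ell$ and $|\sum\Phi_jr_j|\le C_4\rho$, with $C_3,C_4$ independent of $K_1,K_2,H$. Also $P^s(x_T)\tilde g=\tilde g+O(\ell^{1+\beta})$. Choose $K_1=2C_3+2$ and $K_2=C_4+1$. For small $\ell$, (8) then holds again at the end of the block, with $P^s(x_T)\tilde g$ in place of $g$.

Finally, take $H=2\sqrt m\,(C_2K_2+1)$. By (7) and (9), $|u_j|\le\xi_0-\rho$ at every step. A trajectory started at $q_0=x_0\in A$ stays within $O(\ell)$ of $\Lambda$, and hence in $Q$. The set of all points that it can visit under this strategy is a safe set. ∎

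### C. The points lost in one step

It remains to show that the sculpting does not remove everything. Let $D(A)$ be the set of points of $A$ that are not flanked by $A$. The next lemma says that this set has codimension one in the unstable directions, whatever $A$ is.

**Lemma 2.** *For small $\ell$, every $A\subset\Lambda$ and every $x\in\Lambda$, the set $D(A)\cap B^u(x,\ell)$ can be covered by $C(\ell/\rho)^{k-1}$ sets of diameter at most $\rho$. The constant $C$ depends only on $F$, $\Lambda$ and $H$.*

*Proof.* Divide $B^u(x,\ell)$ into a bounded number of pieces of diameter at most $\ell/(2H)$. Fix a piece, an index $i$ and a sign $\sigma$. Let $D'$ be the set of $z\in A$ in this piece for which (5) has no solution with this $i$ and $\sigma$. It suffices to cover $D'$.

Let $b=b_i(x)$, and let $\Pi$ be the orthogonal projection onto $E^u(x)$. For $y,z$ in the piece,
$$y-z=\Pi(y-z)+O(\ell^2),\qquad b_i(z)=b+O(\ell^\beta).$$
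If $|b|\le1/(2H)$, then $y=z$ and $t=H\rho$ solve (5), so $D'$ is empty.

Otherwise, cover the projection of the piece by $O((\ell/\rho)^{k-1})$ tubes parallel to $b$, with cross sections of diameter at most $\rho/4$. Suppose that $y,z\in D'$ project to the same tube. Exchanging them if necessary, we can write
$$\Pi(y-z)=\sigma tb+v,\qquad v\perp b,\quad |v|\le\rho/4,\quad t\ge0.$$
Here $t\le|y-z|/|b|\le\ell$, and
$$|y-z-\sigma t\,b_i(z)|\le\rho/4+O(\ell^{1+\beta})\le\rho.$$
Since $y\in A$ and $z\in D'$, this forces $t<H\rho$. The part of $D'$ over each tube therefore has diameter $O(\rho)$, and is covered by a bounded number of sets of diameter $\rho$. ∎

Write $R_n=\Lambda\setminus A_n$ and $D_n=D(A_n)$, with $R_n=D_n=\emptyset$ for $n<0$. If $x\in R_n$ and $x'\in\Lambda$ is within $\rho$ of $x$, then $f(x')$ is not flanked by $A_{n-1}$. Hence $f(x')\in R_{n-1}\cup D_{n-1}$. By iteration, for every $M\ge1$, each such $x'$ belongs to
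$$f^{-M}(R_{n-M})\ \cup\ \bigcup_{j=1}^Mf^{-j}(D_{n-j}). \tag{10}$$

We will show that the first set in (10) is spread too thinly to fill a ball of radius $\rho$, so that old losses do not accumulate. This bounded-memory argument is of the kind used by Peres and Schlag for lacunary sequences [19].

### D. The general case

We prove Theorem 1(a). Fix $0<\varepsilon\le\beta/2$ and put
$$\rho=\ell^{1+\varepsilon},\qquad \eta=\frac{\varepsilon(\delta-k+1)}{5(1+\varepsilon)}.$$
By (3), $0<\eta<\delta$. Let $L$ be the least integer such that all cylinders on the coordinates $-L,\dots,L$ have diameter at most $\rho$, and let $M=2L+1$. Then $M=O(\log(1/\rho))$.

The measure $\nu$ is a Markov measure. Let $\nu_x$ be its conditional measure on $W(x)$, and let $\psi(x)\ge1$ be the least number such that
$$r^{\delta+\eta}/\psi(x)\le\nu_x(B^u(x,r))\le\psi(x)\,r^{\delta-\eta}\qquad(0<r\le1).$$
By (LY), $\psi$ is finite almost everywhere.

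The map $f$ sends a neighborhood of $x$ in $W(x)$, of uniform size, onto $W(fx)$. It is bi-Lipschitz, and it multiplies the conditional measure by the inverse of a transition probability. Consequently $\psi\circ f\le C\psi$. By Birkhoff's theorem, the successive times $n_i$ at which a typical orbit visits a set $\{\psi\le a\}$ of positive measure satisfy $n_{i+1}/n_i\to1$. Together these facts give $\log\psi(f^nx)=o(n)$ almost everywhere. For $G=\{\psi\le\rho^{-\eta}\}$, it follows that
$$\nu\Big(\bigcup_{j=1}^Mf^{-j}(\Lambda\setminus G)\Big)\longrightarrow0\qquad(\ell\to0). \tag{11}$$

Next we estimate $D_n\cap G$ in one set $W=W(x)$. Take a maximal family of points of $G\cap W$ at mutual distances greater than $\ell$. The balls of radius $\ell/2$ around them are disjoint, so there are at most $\rho^{-\eta}(\ell/2)^{-\delta-\eta}$ points. The balls of radius $\ell$ around them cover $G\cap W$, and we apply Lemma 2 in each one. A subset of $W$ of diameter at most $\rho$ that meets $G$ has measure at most $\rho^{\delta-2\eta}$. Therefore
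$$\nu_x(D_n\cap G)\le C\rho^{-\eta}\ell^{-\delta-\eta}\Big(\frac\ell\rho\Big)^{k-1}\rho^{\delta-2\eta}\le C\Big(\frac\rho\ell\Big)^{\delta-k+1}\rho^{-4\eta}=C\rho^\eta.$$
Integrating in $x$, and using (11) and $M\rho^\eta\to0$, we obtain
$$\nu\Big(\bigcup_{j=1}^Mf^{-j}(D_{n-j})\Big)\le\theta, \tag{12}$$
where $\theta$ is independent of $n$ and tends to zero with $\ell$.

Let $\hat R_n$ be the union of the cylinders on $-L,\dots,L$ that meet $R_n$. It is contained in the set (10). The set $f^{-M}(\hat R_{n-M})$ depends only on coordinates greater than $L$. The Markov property thus gives
$$\nu(\hat R_n\cap f^{-M}\hat R_{n-M})\le K\,\nu(\hat R_n)\,\nu(\hat R_{n-M}),$$
where $1/K$ is the smallest stationary probability of a symbol. With (12), this yields
$$\nu(\hat R_n)\le K\,\nu(\hat R_n)\,\nu(\hat R_{n-M})+\theta.$$

Take $\ell$ so small that $\theta\le1/(4K)$. If $\nu(\hat R_{n-M})\le2\theta$, the first term on the right is at most $\nu(\hat R_n)/2$, so $\nu(\hat R_n)\le2\theta$. Since $\hat R_n$ is empty for $n\le0$, this bound holds for all $n$. In particular, $\nu(A_n)\ge1/2$.

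Lemma 1 now gives $\Delta(2\sqrt m\,\ell)\ge\ell^{1+\varepsilon}$ for all small $\ell$. As $\varepsilon$ is arbitrarily small and $\Delta(\xi_0)\le\xi_0$, the limit in Theorem 1(a) follows. Since $\Delta$ is nondecreasing, it is positive for every $\xi_0>0$. ∎

### E. The conformal case

We prove Theorem 1(b). Under its hypotheses $Df$ is conformal along $E^u$ on $\Lambda$. This is automatic if $k=1$. In the other case, local maximality places $\Lambda$ inside the given hyperbolic set, provided that $\Lambda$ is close enough to the support of $\mu$.

Let $\delta$ now be the number in (B), and let $\mathfrak m$ be the corresponding Hausdorff measure on the sets $W(x)$. All positive exponents of $\nu$ have the same value $\chi$, and the variational principle gives $\delta\ge h(\nu)/\chi>k-1$.

Choose $c_0>0$ and $\lambda>1$ with $\|Df^j|_{E^u(x)}\|\ge c_0\lambda^j$ for all $x\in\Lambda$ and $j\ge0$. Put $\rho=\ell/N$, where $N\ge H$ is a large constant, and let $M$ be the least integer with $\lambda^M\ge N$. We first fix $N$ and then take $\ell$ small.

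Call a Borel set $X\subset\Lambda$ *$\theta$-sparse* if $\mathfrak m(X\cap B^u(x,\ell))\le\theta\ell^\delta$ for every $x\in\Lambda$. By Lemma 2 and (B), every $D_n$ is $CN^{k-1-\delta}$-sparse.

Let $X$ be $\theta$-sparse, $j\le M$, $r\le2\ell$ and $a=\|Df^j|_{E^u(x)}\|$, and suppose that $ar\ge c_0\ell$. We claim that
$$\mathfrak m(f^{-j}X\cap B^u(x,r))\le C_5\theta r^\delta, \tag{13}$$
with $C_5\ge1$ independent of $j,N,\theta$. Indeed, for small $\ell$ conformality shows that $f^j$ multiplies distances in $B^u(x,r)$ by factors between $a/2$ and $2a$. The image lies in $B^u(f^jx,2ar)$, which by (B) is covered by $C(ar/\ell)^\delta$ unstable balls of radius $\ell$. Pulling back multiplies $\mathfrak m$ by at most $(2/a)^\delta$, and (13) follows.

Set $\theta=1/(2C_0C_5)$. We show by induction that every $R_n$ is $\theta$-sparse. Take a maximal family of points $y\in R_n\cap B^u(x,\ell)$ at mutual distances greater than $2\rho$, and let $Z$ be their number. The balls $B^u(y,\rho)$ are disjoint, lie in $B^u(x,2\ell)$, and are contained in the set (10).

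By the induction hypothesis and (13), with $j=M$ and $r=\rho$, the set $f^{-M}(R_{n-M})$ occupies at most half the measure of each ball. The rest is covered by the sets $f^{-j}(D_{n-j})$. Using (13) with $r=2\ell$, we find
$$\frac{Z\rho^\delta}{2C_0}\le CMN^{k-1-\delta}\ell^\delta.$$
The balls $B^u(y,2\rho)$ cover $R_n\cap B^u(x,\ell)$, so this set has measure at most $C'MN^{k-1-\delta}\ell^\delta$. The constant $C'$ is independent of $N$, and $M=O(\log N)$. For large $N$ the bound is below $\theta\ell^\delta$, which completes the induction.

Since $\theta<1/C_0$, no $A_n$ is empty. Lemma 1 gives $\Delta(2\sqrt m\,\ell)\ge\ell/N$ for all small $\ell$. Monotonicity of $\Delta$ extends the bound to $\xi_0\le1$, with a smaller constant. ∎

## IV. Control applied on variables and on parameters

### A. Planar maps

Let $d=2$, and suppose that the interior of $Q$ contains a compact invariant set of positive topological entropy. By the variational principle, this set carries an ergodic measure of positive entropy. Ruelle's inequality for $f$ and $f^{-1}$ shows that one exponent is positive and the other negative. Theorem 1 therefore applies with $k=1$.

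Thus positive entropy alone guarantees partial control on the variables at every noise level, with $u_0/\xi_0$ bounded away from one for weak noise. The same holds for parameters, under the rank condition.

### B. The Hénon map

The hypotheses can be checked by hand for the map studied numerically in Ref. [10],
$$x_{n+1}=2.16-0.3y_n-x_n^2,\qquad y_{n+1}=x_n.$$
Its orbits are the solutions of
$$x_n^2=2.16-x_{n+1}-0.3x_{n-1}. \tag{14}$$
We solve for $x_n$, as in the anti-integrable approach [20]. Consider the intervals
$$I_1=[-2.3,-1.4],\qquad I_2=[-1,-0.5],\qquad I_3=[1.9,2.2],$$
with allowed transitions $1\to1$, $1\to2$, $2\to3$ and $3\to1$. Direct substitution gives the following ranges.

| $x_n$ | $x_{n-1}$ | $x_{n+1}$ | Right side of (14) | Squares of the interval of $x_n$ |
|---|---|---|---|---|
| $I_1$ | $I_1\cup I_3$ | $I_1\cup I_2$ | $[2,\ 5.15]$ | $[1.96,\ 5.29]$ |
| $I_2$ | $I_1$ | $I_3$ | $[0.38,\ 0.95]$ | $[0.25,\ 1]$ |
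| $I_3$ | $I_2$ | $I_1$ | $[3.71,\ 4.76]$ | $[3.61,\ 4.84]$ |

In each row the fourth entry is contained in the fifth. Taking square roots with the appropriate signs therefore maps the product of the intervals of any allowed periodic itinerary into itself. Brouwer's theorem gives an orbit with that itinerary, and limits give all allowed itineraries.

These orbits form a compact invariant subset of $[-2.3,2.2]^2$ that factors onto the subshift. Its entropy is positive, since the loops $1\to1$ and $1\to2\to3\to1$ can be concatenated freely.

If the input acts on the parameter $0.3$, then $J=(-y,0)^{\mathsf T}$. The two-step controllability matrix has determinant $\pm y_0y_1$, which does not vanish on this set. Both parts of Theorem 1 therefore hold for control on the variables in $Q=[-5,5]^2$, and for control on the parameter in $Q=[-4,4]^2$. These are the two settings of Ref. [10].

## V. Control applied on time-delay coordinates

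For a map
$$x_n=g(x_{n-1},\dots,x_{n-d})+\xi_n+u_n,$$
the state consists of the last $d$ values, and $m=1$. The dependence of $d$ consecutive values on the corresponding inputs is triangular with unit diagonal, so the system is always controllable. For invertible maps of this form, a single scalar control suffices whenever a measure without zero exponents inside $Q$ satisfies (2).

This can happen with any number $k\ge2$ of unstable directions. Choose $2<\lambda<2^{k/(k-1)}$ and put $\eta=(\lambda-2)/4$. Let $g$ be a smooth function equal to $\lambda(1-|x|)-1$ for $|x|\ge\eta/\lambda$. In analogy with the generalized Hénon map [21], consider
$$x_n=g(x_{n-k})+bx_{n-k-1},\qquad b\ne0,$$
which defines a diffeomorphism of $\mathbb R^{k+1}$.

Let $I=[-1-\eta,1+\eta]$ and $|b|(1+\eta)\le\eta$. For each sequence of signs $\sigma_n$, the rule
$$x_n\longmapsto\sigma_n\Big(1-\frac{1+x_{n+k}-bx_{n-1}}{\lambda}\Big)$$
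is a contraction of $I^{\mathbb Z}$, and its values satisfy $|x_n|\ge2\eta/\lambda$. The fixed points form an invariant set conjugate to the full shift on two symbols. Let $\mu$ be its measure of entropy $\log2$.

The linearized equation is $v_{n+k}=\pm\lambda v_n+bv_{n-1}$. Hence $\chi_1\le\log\tau$, where $\tau$ is the positive root of $\tau^{k+1}=\lambda\tau+|b|$.

To count the positive exponents, take $\omega>1$ with $\omega^k+|b|<\lambda$. If two exponents were nonpositive, there would be a nonzero solution with $v_{-1}=0$ and $Y=\sup_{n\ge0}|v_n|\omega^{-n}<\infty$. The equation would give $\lambda Y\le(\omega^k+|b|)Y$, so $Y=0$, a contradiction. The exponents add up to $\log|b|<0$, so exactly $k$ are positive and one is negative.

As $b\to0$ we have $\tau\to\lambda^{1/k}$. For small $b$, therefore, $(k-1)\chi_1<\log2$, and (2) holds. If the interior of $Q$ contains $I^{k+1}$, one scalar control smaller than the disturbance prevents the escape at every noise level.

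## VI. The limits of partial control

We now prove Theorem 2, so $F(q,w)=f(q)+w$. In each example the saddle lies in a repelling hypersurface, and the disturbance pushes along its normal.

**Lemma 3.** *Let $V:\mathbb R^d\to\mathbb R$ be $C^1$, with $|\nabla V|\ge1$ and*
$$|V(p+w)-V(p)-\nabla V(p)\cdot w|\le K|w|^{1+\alpha}$$
*for all $p,w$. Suppose that $|V\circ f|\ge|V|$ on $Q$. If $0<\alpha<1$, then $\Delta(\xi_0)\le C\xi_0^{(1+\alpha)/(1-\alpha)}$. If $\alpha=1$, there is no safe set with $u_0<\xi_0$ when $2K\xi_0\le1$.*

*Proof.* Let $S$ be a safe set with $\varepsilon=\xi_0-u_0>0$. Take $q\in S$ and put $p=f(q)$. Changing the sign of $V$ if necessary, assume that $V(p)\ge0$. Choose the disturbance $\xi_0v$, where $v=\nabla V(p)/|\nabla V(p)|$.

The total input $w$ satisfies $|w-\xi_0v|\le u_0$, whence
$$v\cdot w\ge\frac{|w|^2+\xi_0^2-u_0^2}{2\xi_0}\ge\frac{|w|^2}{2\xi_0}+\frac\varepsilon2.$$
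So $S$ contains a point $q'$ with
$$|V(q')|\ge|V(q)|+\frac\varepsilon2-\sup_{t\ge0}\Big(Kt^{1+\alpha}-\frac{t^2}{2\xi_0}\Big).$$
Since $V$ is bounded on $Q$, the supremum must be at least $\varepsilon/2$. It is at most $K(2K\xi_0)^{(1+\alpha)/(1-\alpha)}$ if $\alpha<1$. It is zero if $\alpha=1$ and $2K\xi_0\le1$. ∎

### A. A saddle at the threshold

Take a planar diffeomorphism with a Plykin attractor [14]. Its SRB measure is mixing, and its entropy equals its positive exponent $\chi$. Let $f$ be the product of $k-1$ copies of this map with $z\mapsto\lambda z$, where $0<\log\lambda\le\chi$. Let $\mu$ be the product of the SRB measures with the point mass at $z=0$.

Then $\mu$ is ergodic, and $\kappa=\log\lambda=\chi_k$. Lemma 3, with $V=z$, $\alpha=1$ and $K=0$, gives $\Delta\equiv0$ for any compact $Q$ containing the support of $\mu$. This proves Theorem 2(a). ∎

### B. An open set of horseshoes without safe sets

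Let $g$ be a smooth planar diffeomorphism with a horseshoe in the interior of a square $Q_0$. Put $Q=Q_0\times[-1,1]$ and $f_0(q,z)=(g(q),\lambda z)$. Every map $f$ that is $C^2$-close to $f_0$ near $Q$ has a horseshoe with two unstable directions.

Using a cutoff, we can write on $Q$
$$f(q,z)=\big(G(q,z),\ \lambda z+c(q,z)\big),$$
where $G$ and $c$ have $C^2$ norms on $\mathbb R^3$ bounded by a number $N$ independent of $\lambda$. We use the graph transform of normal hyperbolicity theory [22],
$$(\mathcal T\varphi)(q)=\lambda^{-1}\big[\varphi(G(q,\varphi(q)))-c(q,\varphi(q))\big].$$

Consider the $C^1$ functions on $\mathbb R^2$ for which $|\varphi|$, $|D\varphi|$ and the Lipschitz constant of $D\varphi$ are at most one. They form a complete space in the uniform norm. For such $\varphi$, the three corresponding quantities for the bracket are bounded in terms of $N$. The bracket also depends on $\varphi$ with Lipschitz constant at most $1+2N$. If $\lambda$ is large, $\mathcal T$ is therefore a contraction of this space.

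Let $\varphi$ be its fixed point, and put $V=z-\varphi(q)$. Then $V\circ f$ vanishes where $z=\varphi(q)$, and $\partial_z(V\circ f)\ge\lambda-2N\ge1$. Hence $|V\circ f|\ge|V|$ on $Q$. Lemma 3, with $\alpha=1$ and $K=1/2$, proves Theorem 2(b). ∎

### C. Horseshoes with intermediate margins

Given $\gamma>1$, define $\alpha\in(0,1)$ by $\gamma=(1+\alpha)/(1-\alpha)$. Let $U=\operatorname{diag}(10,10^{1+\alpha})$, and let $a_i=(i,z_i)$, $i=-2,\dots,2$, be the five vectors
$$(-2,1),\quad(-1,-1),\quad(0,0),\quad(1,1),\quad(2,-1).$$
Let $Q$ be the union of the boxes $(a_i+U^{-1}[-3,3]^2)\times[-3,3]$. On the $i$th box, with $p=(x,z)$, define
$$f(p,y)=\big(U(p-a_i),\ i+y/10\big).$$
This is a horseshoe with five symbols and two unstable directions.

*Lower bound.* Let $S_n$ be the set of sums $\sum_{j=0}^nU^{-j}a_{i_j}$. The planar part of $f$ maps $S_n$ to $S_{n-1}$. For $p\in S_{n-1}$, all five points $p+U^{-n}a_i$ belong to $S_n$.

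Given $\xi_0\le0.7$, take the least $n$ with $10^{-(1-\alpha)n}\le\xi_0/10$, and put $\tau=10^{-(1+\alpha)n}$. Then $\tau\ge c\,\xi_0^\gamma$ for a constant $c>0$.

Every planar vector $v$ satisfies $\max_i a_i\cdot v\ge|v|/2$. Applying this to $U^{-n}v$, with $|v|=1$, gives an index $i$ for which $(U^{-n}a_i)\cdot v\ge\tau/2$. Also $|U^{-n}a_i|^2\le5\cdot10^{-2n}\le\xi_0\tau/2$. Consequently
$$|U^{-n}a_i-\xi_0v|^2\le\xi_0^2-\xi_0\tau/2\le(\xi_0-\tau/4)^2.$$
Since $|U^{-n}a_i|\le\xi_0/2\le\xi_0-\tau/4$, convexity gives the same bound for every smaller disturbance in the direction $v$. The coordinate $y$ stays in $[-3,3]$ without control. Thus $S_n\times[-3,3]$ is safe with $u_0=\xi_0-\tau/4$, and $\Delta(\xi_0)\ge c\,\xi_0^\gamma/4$.

*Upper bound.* Take a smooth function $\varphi_0$, supported in $[-2.5,2.5]$, that equals $z_i$ on each interval $[i-0.3,i+0.3]$. Define
$$\varphi_{n+1}(x)=10^{-(1+\alpha)}\sum_i\varphi_n(10(x-i)),\qquad \varphi=\sum_{n\ge0}\varphi_n.$$
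The five terms defining $\varphi_{n+1}$ have disjoint supports, so
$$|\varphi_n'|\le C\,10^{-\alpha n},\qquad |\varphi_n''|\le C\,10^{(1-\alpha)n}.$$
Splitting the series where $10^{-n}$ is comparable to $|x-x'|$ gives $|\varphi'(x)-\varphi'(x')|\le C|x-x'|^\alpha$.

On $[i-0.3,i+0.3]$ we have $\varphi(x)=z_i+10^{-(1+\alpha)}\varphi(10(x-i))$. Hence $V=z-\varphi(x)$ satisfies $V\circ f=10^{1+\alpha}V$ on $Q$. Lemma 3 gives $\Delta(\xi_0)\le C\xi_0^\gamma$, which proves Theorem 2(c). ∎

## VII. Conclusions

We have proved that a control smaller than the disturbance can sustain a chaotic transient whenever the escape rate is below the smallest positive Lyapunov exponent and the linearized system is controllable. The result holds in any dimension and at any noise level, for control on variables, parameters or time-delay coordinates. With one unstable direction it reduces to positive entropy, and it gives a ratio $u_0/\xi_0$ bounded away from one for weak noise. With several unstable directions the threshold is sharp, and beyond it the method can fail robustly despite the presence of a horseshoe.

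Some limitations remain. Condition (2) is sufficient, but we do not claim that it is necessary for an individual system. The constants are not explicit, so numerical methods are still needed to find the best $u_0$. We assumed invertibility and no zero exponents, so autonomous flows must be treated through a Poincaré map. We have not verified (2) for the particular hyperchaotic map of Refs. [10,11]. Finally, it is open whether the margin $\xi_0^{1+o(1)}$ can always be improved to a constant multiple of $\xi_0$ for nonconformal saddles.
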